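\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}

\title{\bf Universality of the logarithmic term\\ for self-avoiding polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Richard, Jensen and Guttmann conjectured that the critical area generating function of self-avoiding polygons contains a term $(1-q)\log(1-q)$, with amplitude $1/(12\pi)$ on both the hexagonal and the square lattice. We prove that hexagonal polygons and a one-parameter family of square-lattice polygons with Yang--Baxter weights have the same singularity, up to $O(1-q)$. The logarithm is present and its amplitude is at least $1/(12\pi)$, while the area away from the perimeter contributes at most $1/(12\pi)$. The lower bound holds uniformly near the bicritical point. We also show that the proposed lattice dependence of the amplitude fails on the three-twelve lattice. The proofs use recent estimates for the hexagonal lattice. The matching upper bound for the whole area remains open.
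\end{abstract}

\section{Introduction}

Self-avoiding polygons, counted by perimeter and area, are a standard model of planar vesicles. Their scaling function is predicted to be given by an Airy function \cite{RGJ01,C01}. On the hexagonal lattice the critical point $x_c=1/\sqrt{2+\sqrt2}$ is known rigorously \cite{DCS12}, and several exponents have recently been established \cite{O1,O2}. This article concerns an amplitude, and its dependence on the lattice.

Let $p_{m,n}$ be the number of polygons of perimeter $m$ and area $n$, up to translation, and put $G(x,q)=\sum p_{m,n}x^mq^n$. Richard, Jensen and Guttmann \cite{RJG04} found numerically that the scaling form of $G$ at the bicritical point $(x_c,1)$ needs an additional logarithmic term. They conjectured that
\begin{equation}\label{conj}
G(x_c,1)-G(x_c,q)\sim\frac{1}{6\pi\sigma}\,(1-q)\log\frac1{1-q},
\qquad
\sum_m p_{m,n}x_c^m\sim\frac1{6\pi\sigma n^2},
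\end{equation}
where $\sigma$ is the greatest common divisor of the possible perimeters. For the square and hexagonal lattices $\sigma=2$. Their estimates of the amplitude were $0.026527(6)$ and $0.026527(3)$, against $1/(12\pi)=0.0265258\ldots$.

Closely related constants were obtained by field theory in \cite{C94,CZ03,GC06}, and rigorously for continuum loop ensembles in \cite{SSW09}. On the lattice, the closest earlier work is of two kinds. The preprints \cite{O1,O2} determine tail and nesting exponents of hexagonal polygons. Glazman and Manolescu \cite{GM20} proved that the boundary two-point function of walks is the same for a family of integrable weights on the square lattice. We know of no earlier proof that the amplitude in (\ref{conj}) agrees between different models, or that it obeys a bound with the conjectured constant.

We study the family of \cite{GM20}, which is recalled in section 2. It assigns a critical weight $w_u(P)$ to each polygon $P$, where $\lambda\le u\le2\lambda$ and $\lambda=\pi/8$. The value $u=\lambda$ gives the hexagonal lattice, and $u=3\lambda/2$ gives Nienhuis' isotropic square-lattice model \cite{N90}. With sums running over polygons up to translation, put
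\begin{equation}
G_u(y,q)=\sum_P w_u(P)\,y^{m(P)}q^{n(P)},\qquad
T_u(N)=\sum_{n(P)\le N}n(P)\,w_u(P).
\end{equation}
Thus $G_\lambda(1,q)$ is the function $G(x_c,q)$ of the hexagonal lattice, and (\ref{conj}) predicts $T_\lambda(N)\sim(\log N)/(12\pi)$. Throughout, $C$ denotes a constant independent of $u$, and $y$ and $q$ approach $1$ from below.

Our main result, proved in sections 3 and 4, is universality with a bounded error. For all $u\in[\lambda,2\lambda]$,
\begin{equation}\label{univ}
|T_u(N)-T_\lambda(N)|\le C,\qquad
\left|\frac{G_u(1,1)-G_u(1,q)}{1-q}-T_\lambda\Big(\frac1{1-q}\Big)\right|\le C.
\end{equation}
In section 5 we show that the common quantity diverges logarithmically, with the conjectured amplitude as a lower bound:
\begin{equation}\label{lower}
\Big(\frac1{12\pi}-o(1)\Big)\log N\le T_u(N)\le C\log N\qquad(N\to\infty).
\end{equation}
The same constant is an upper bound for the area away from the perimeter. Let $T_u^\varepsilon(N)$ be the part of $T_u(N)$ due to faces whose distance from the polygon is at least $\varepsilon$ times its size (see section 5). For every $\varepsilon>0$,
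\begin{equation}\label{upper}
\limsup_{N\to\infty}\frac{T^\varepsilon_u(N)}{\log N}\le\frac1{12\pi}.
\end{equation}
Section 6 extends (\ref{lower}) to $y<1$. In section 7 we show that (\ref{conj}) is false on the three-twelve lattice, so that $\sigma$ is not the correct lattice factor in general.

These results fall short of a proof of (\ref{conj}). We do not prove (\ref{upper}) for $\varepsilon=0$, or asymptotics at a single value of $n$. The square lattice with uniform weights is not covered. The estimates quoted from the preprints \cite{O1,O2} are used without proof.

\section{Yang--Baxter weights}

Divide the plane into unit square \emph{tiles}. Call the midpoints of their sides \emph{ports}, and their corners \emph{faces}. A polygon is a simple closed curve made of arcs, each joining two ports of a tile. Its perimeter $m$ is the number of ports it uses, and its area $n$ is the number of faces it encloses. On the dual square lattice, this is a polygon which may touch itself at a site but may not cross itself.

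The weight $w_u(P)$ is a product over tiles. An empty tile has weight $1$, and a straight arc has weight $B$. A single arc around the north-west or south-east corner has weight $A$, and both together have weight $E$. For the other two corners the weights are $U$ and $F$. With $D=\sin(2\lambda+u)\sin(3\lambda+u)$,
\begin{equation}\label{weights}
\begin{gathered}
A=\frac{\sin2\lambda\,\sin(3\lambda-u)}{D},\qquad
U=\frac{\sin2\lambda\,\sin u}{D},\qquad
B=\frac{\sin u\,\sin(3\lambda-u)}{D},\\
E=\frac{\sin(3\lambda-u)\sin(2\lambda-u)}{D},\qquad
F=\frac{\sin(u-\lambda)\sin u}{D}.
\end{gathered}
\end{equation}
The weights are invariant under a half turn, and under reflection in a diagonal. For $\lambda\le u\le2\lambda$ they are non-negative, and we check in the appendix that
\begin{gather}
E\le A^2,\qquad F\le U^2,\label{ineq1}\\
A(u)U(u)\ge A(\lambda)U(\lambda),\qquad B(u)\ge B(\lambda).\label{ineq2}
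\end{gather}

At $u=\lambda$ we have $(A,U,B,E,F)=(x_c,x_c^2,x_c^2,x_c^2,0)$. Cut each tile along its south-west to north-east diagonal, and regard the triangles as vertices of the hexagonal lattice. Then $w_\lambda(P)=x_c^{\ell}$, where $\ell$ is the hexagonal perimeter, $m\le\ell\le2m$, and $n$ is the number of enclosed hexagons.

Let $H$ and $W$ be the numbers of rows and columns of tiles visited by $P$. Its \emph{size} $d=\max(H,W)$ is comparable to its diameter. We have $H,W\ge2$, $n\le HW$ and $d\le m$.

We use four known results.

\begin{itemize}
\item[(a)] \emph{Local identities} \cite{N90,GM20}, in the form given in \cite[section 2]{O1}. Regard a tile as an operator $R(u)$ from its (south, west) ports to its (east, north) ports, and give closed loops weight zero. Then
\begin{equation}\label{ybe}
R_2(v)R_1(u+v)R_2(u)=R_1(u)R_2(u+v)R_1(v),\qquad R(u)R(-u)=I,
\end{equation}
where $R_i$ acts on positions $i$ and $i+1$. These are equalities of total weights, for each pairing of the external ports.

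\item[(b)] \emph{Strips.} Consider a strip of $j$ rows with $u=\lambda$, and walks starting from a given boundary port. The total weight of those ending on either boundary is at most $1/\cos(3\pi/8)$ \cite{DCS12}. The weight $b_j$ of those ending on the opposite boundary tends to $0$ as $j\to\infty$ \cite{BBDDG14}.

\item[(c)] \emph{Tails.} By \cite[section 1]{O1} and \cite[Theorem 1.1]{O2} respectively, the following sums are finite and satisfy
\begin{equation}\label{tailhex}
\sum_{d>r}w_\lambda\le\frac{C}{(1+r)^2},\qquad
\sum_{d>r}m\,w_\lambda=r^{-2/3+o(1)}.
\end{equation}

\item[(d)] \emph{Nests} \cite[section 1.1]{O1}. Let $\mathcal N_\chi(r)$ be the sum of $\prod\chi\,w_\lambda(P)$ over families of disjoint hexagonal polygons of size at most $r$, all enclosing a given face. The empty family is included. For fixed $0<\chi\le2$,
\begin{equation}\label{nest}
\mathcal N_\chi(r)=r^{\eta(\chi)+o(1)},\qquad
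\eta(\chi)=\frac1{12}-\frac{\arccos^2(\chi/2)}{3\pi^2}.
\end{equation}
\end{itemize}
In \cite{O1,O2}, results (c) and (d) are stated in terms of $\ell$ and the Euclidean diameter. Constant factors in these quantities do not affect them. We note that
\begin{equation}\label{slope}
\eta(\chi)/\chi\to\frac1{6\pi}\qquad(\chi\to0).
\end{equation}

\section{Polygons on a cylinder}

We compare different values of $u$ on a cylinder of $L\ge2$ columns. Glazman and Manolescu \cite{GM20} treated a single walk by exchanging rows and using monotonicity in the boundary row. We apply their two ideas to all systems of arcs at once, which gives access to observables in the bulk.

Fix a horizontal circle of tile sides, the \emph{cut}. A \emph{cap} is a system of disjoint paths above the cut, each with both ends on the cut. Its \emph{type} $\alpha$ is its class under isotopies of the half-cylinder which fix the cut. There are finitely many types.

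Let $\Psi_\alpha(u_1,\ldots,u_h)$ be the weight of caps of type $\alpha$ within the first $h$ rows, when row $i$ has parameter $u_i\in[\lambda,2\lambda]$. Write $u^h$ for $h$ copies of $u$. We claim that the limit $\Psi_\alpha=\lim_{j\to\infty}\Psi_\alpha(\lambda^j)$ is finite, and that
\begin{equation}\label{cap}
\Psi_\alpha(\lambda^h)\le\Psi_\alpha(u^h)\le\Psi_\alpha\qquad(h\ge0).
\end{equation}

First, $\Psi_\alpha(u_1,\ldots,u_h)$ is symmetric in its arguments. To exchange adjacent rows with parameters $u$ and $u'$, insert $R(u-u')R(u'-u)=I$ between two columns of these rows. By (\ref{ybe}),
\[
R_2(u')R_1(u)\,R_2(u-u')=R_1(u-u')\,R_2(u)R_1(u'),
\]
so one inserted tile can be moved through a column, exchanging the parameters there. After $L$ moves it meets the other inserted tile and cancels it. The inserted weights are finite, since $|u-u'|\le\lambda$. Each step takes place inside a disc and preserves the pairing on its boundary. It therefore preserves the total weight of each type.

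Next, consider the top row. Its upper ports are unused, so none of its tiles contains two arcs. Each passage through this row enters from below, turns, runs straight through $k\ge0$ tiles, and turns down again. It has weight $AUB^k$. By (\ref{ineq2}), replacing $u_h$ by $\lambda$ cannot increase $\Psi_\alpha(u_1,\ldots,u_h)$. By symmetry the same holds for every row, which proves the first inequality in (\ref{cap}).

For the second, note that adding rows on top can only increase the weight. Hence
\begin{equation}\label{push}
\Psi_\alpha(u^h)\le\Psi_\alpha(u^h,\lambda^j)=\Psi_\alpha(\lambda^j,u^h).
\end{equation}
Caps on the right which stay in the first $j$ rows contribute $\Psi_\alpha(\lambda^j)$. Any other cap meets these $j$ rows in at most $L$ paths, one of which crosses them. Each path lifts to a walk in the hexagonal strip with the same weight. We ignore their mutual avoidance and apply (b) to each of them. The remaining $h$ rows have finitely many configurations. So these caps contribute at most $K(L,h)\,b_j$, with $K(L,h)$ independent of $j$. The same use of (b) shows that the increasing sequence $\Psi_\alpha(\lambda^j)$ is bounded. Letting $j\to\infty$ in (\ref{push}) completes the proof of (\ref{cap}). By the half-turn symmetry, (\ref{cap}) also holds below the cut.

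A family of disjoint loops, each crossing the cut, is the same thing as an upper and a lower cap with the same end points. Let $f\ge0$ be a function of the family which depends only on the two types. Let $[f]^u_h$ be the weighted sum of $f$ over families lying within $h$ rows of the cut. This is a finite sum of products of two cap weights, with non-negative coefficients. Thus (\ref{cap}) gives
\begin{equation}\label{compare}
[f]^u_\infty=[f]^\lambda_\infty<\infty,\qquad
[f]^u_\infty-[f]^u_h\le[f]^\lambda_\infty-[f]^\lambda_h.
\end{equation}

To return to the plane we use two facts. A planar polygon with $W\le L$ projects to a contractible loop of the same weight. Conversely, a contractible loop lifts to a planar polygon of at least the same weight, by (\ref{ineq1}), since the only possible change is that two arcs in one tile lift to different tiles.

\section{Universality of the area moment}

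We first transfer the tail estimates to all $u$. Write $m=m_1+m_2$, where $m_1$ counts ports on horizontal lines and $m_2$ those on vertical lines.

In (\ref{compare}), let $f$ be the indicator that the family is a single contractible loop. A polygon which projects to such a loop has $L$ horizontal positions, and $H-1$ vertical positions in which it crosses the cut. If $H>2h$, all of these extend more than $h$ rows from the cut. If $H\le h$, none does. Dividing by $L$ and letting $L\to\infty$, we obtain
\begin{equation}\label{t1}
\sum_{H>2h}(H-1)\,w_u\le\sum_{H>h}(H-1)\,w_\lambda\le\frac{C}{1+h}\qquad(h\ge0).
\end{equation}
Now multiply $f$ by the number of ports used on the cut. Summed over the vertical positions, this number is $m_1$. The same argument gives
\begin{equation}\label{t2}
\sum_{H>2h}m_1w_u\le\sum_{H>h}m_1w_\lambda\le h^{-2/3+o(1)},
\end{equation}
and both sums are finite for $h=0$. By diagonal reflection, (\ref{t1}) and (\ref{t2}) also hold with $(W,m_2)$ in place of $(H,m_1)$. Therefore
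\begin{equation}\label{tail}
\sum_{d>r}w_u\le\frac C{(1+r)^2}.
\end{equation}
Summing over dyadic ranges of $d$, and using $n\le d^2$, we get for $r\ge1$
\begin{equation}\label{dyadic}
\sum_{r<d\le2r}n\,w_u\le C,\qquad
\sum_{d>r}d\,w_u\le\frac Cr,\qquad
\sum_{d\le r}n^2w_u\le Cr^2.
\end{equation}
From $n\le HW$ and (\ref{t2}) we also have
\begin{equation}\label{mixed}
\sum_{d\le r}n\,m\,w_u\le r\sum_{H\le r}H\,m_1w_u+r\sum_{W\le r}W\,m_2w_u\le r^{4/3+o(1)}.
\end{equation}

We turn to the truncated area moment
\begin{equation}
S_u(r)=\sum_{d\le r}n\,w_u.
\end{equation}
Each polygon has $n$ translates enclosing a given face $z$. So $S_u(r)$ is the weight of all polygons of size at most $r$ which enclose $z$.

Put $z$ on the cut, and let $M_L$ be the weight of the contractible loops on the cylinder whose disc contains $z$. Every such loop crosses the cut, and the condition depends only on the types of its caps. By (\ref{compare}), \emph{$M_L$ does not depend on $u$}.

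Projection gives $S_u(L)\le M_L$. In the other direction, each loop counted by $M_L$ has a unique lift enclosing a fixed lift of $z$. Its disc embeds in the cylinder, so it contains at most $L$ faces on each horizontal line. Hence $n\le Ld$, and (\ref{dyadic}) yields
\begin{equation}\label{sandwich}
S_u(L)\le M_L\le S_u(L)+L\sum_{d>L}d\,w_u\le S_u(L)+C.
\end{equation}
It follows that
\begin{equation}\label{Suniv}
|S_u(r)-S_\lambda(r)|\le C.
\end{equation}

It remains to change the cut-off. Since $n\le d^2$, (\ref{tail}) gives
\begin{equation}\label{TS}
0\le T_u(N)-S_u(\sqrt N)\le N\sum_{d>\sqrt N}w_u\le C.
\end{equation}
For the generating function, take $r=(1-q)^{-1/2}$. Polygons with $d>r$ contribute at most $C(1-q)$ to $\sum(1-q^n)w_u$. For the others we use $0\le n(1-q)-(1-q^n)\le n^2(1-q)^2$ and the last bound in (\ref{dyadic}). The result is
\begin{equation}\label{GS}
G_u(1,1)-G_u(1,q)=(1-q)\left[S_u\big((1-q)^{-1/2}\big)+O(1)\right].
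\end{equation}
Equations (\ref{Suniv})--(\ref{GS}) prove (\ref{univ}).

\section{Bounds on the amplitude}

In the field-theoretic treatment, the area distribution of polygons arises at first order in the loop weight \cite{CZ03,GC06}. The asymptotic formula (\ref{nest}) cannot simply be differentiated at $\chi=0$, because its error term is not uniform in $\chi$. We use inequalities instead.

Dropping the disjointness condition in a nest gives
\[
\mathcal N_\chi(r)\le\exp\big(\chi S_\lambda(r)\big).
\]
So $\liminf S_\lambda(r)/\log r\ge\eta(\chi)/\chi$ for every $0<\chi\le2$. We let $\chi\to0$ and use (\ref{slope}), (\ref{Suniv}) and the first bound in (\ref{dyadic}). This gives
\begin{equation}\label{Slower}
\Big(\frac1{6\pi}-o(1)\Big)\log r\le S_u(r)\le C\log r,
\end{equation}
which is (\ref{lower}), by (\ref{TS}). In particular, $G_u(1,1)-G_u(1,q)$ is of exact order $(1-q)\log(1/(1-q))$. It cannot be a differentiable part plus a pure power of $1-q$. This proves that an additional term in the scaling form is needed, as inferred in \cite{RJG04}.

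For the upper bound, fix $0<\varepsilon<1$. Call an enclosed face $z$ \emph{deep} if the polygon visits no tile contained in $z+[-\varepsilon d,\varepsilon d]^2$. Define $S^\varepsilon_u$ and $T_u^\varepsilon$ like $S_u$ and $T_u$, with the factor $n$ replaced by the number of deep faces.

We need a nest sum valid for all $u$. In (\ref{compare}), take $f=\chi^k$ if the family consists of $k\ge0$ contractible loops enclosing $z$, and $f=0$ otherwise. The sum $Z_L(\chi)=[f]^u_\infty$ is independent of $u$. Evaluate it at $u=\lambda$. The loops whose lifts have size at most $L$ form a planar nest, and for the others we drop disjointness. By (\ref{sandwich}) and (\ref{nest}),
\begin{equation}\label{Zupper}
Z_L(\chi)\le\mathcal N_\chi(L)\,e^{\chi(M_L-S_\lambda(L))}\le L^{\eta(\chi)+o(1)}.
\end{equation}

Now return to general $u$, and take $L=2^{k+1}$. For $1\le j\le k$, let $\mu_j$ be the weight of the polygons with $2^{j-1}<d\le2^j$ for which $z$ is deep. Then $\mu_j\le C$ by (\ref{dyadic}), and $\sum_j\mu_j=S_u^\varepsilon(2^k)$. A polygon in class $j$ lies in $z+[-2^j,2^j]^2$. Choose an integer $K$ with $2^{K-1}\varepsilon\ge1$. Polygons whose classes differ by at least $K$ then visit disjoint sets of tiles.

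Fix an integer $J\ge1$, and discard the classes in $K$ consecutive residues modulo $J+K$. By averaging, the residues can be chosen so that a fraction at least $J/(J+K)$ of the total weight remains. The remaining classes form blocks of at most $J$ consecutive indices, with weights $\nu_i\le CJ$. Any choice of at most one polygon from each block is a nest which fits on the cylinder, and its weight factorises. For $\chi<1/(CJ)$ we obtain
\begin{equation}
\log Z_L(\chi)\ge\sum_i\log(1+\chi\nu_i)\ge\chi\,(1-CJ\chi)\,\frac J{J+K}\,S_u^\varepsilon(2^k).
\end{equation}
Together with (\ref{Zupper}), and the monotonicity of $S_u^\varepsilon$, this shows that
\begin{equation}
\limsup_{r\to\infty}\frac{S^\varepsilon_u(r)}{\log r}\le\frac{J+K}{J}\,\frac{\eta(\chi)}{\chi\,(1-CJ\chi)}.
\end{equation}
Letting first $\chi\to0$ and then $J\to\infty$, the right-hand side tends to $1/(6\pi)$. As in (\ref{TS}), $T^\varepsilon_u(N)\le S_u^\varepsilon(\sqrt N)+C$. This proves (\ref{upper}).

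\section{Vicinity of the bicritical point}

Put $\Delta=(1-q)+(1-y)^{3/2}$. We show that, as $(y,q)\to(1,1)$ in any manner with $y\le1$ and $q<1$,
\begin{equation}\label{two}
\Big(\frac1{12\pi}-o(1)\Big)\log\frac1\Delta\le\frac{G_u(y,1)-G_u(y,q)}{1-q}\le C\log\frac1\Delta.
\end{equation}
The proof is unchanged if $m$ is replaced by the hexagonal perimeter $\ell$, so (\ref{two}) also holds for $G(x,q)$ with $y=x/x_c$.

The numbers $a=y^m$ and $b=(1-q^n)/(n(1-q))$ lie in $[0,1]$. Hence
\[
ab\ge a+b-1\ge1-m(1-y)-n(1-q).
\]
We multiply by $n\,w_u$ and sum over $d\le r$. By (\ref{dyadic}) and (\ref{mixed}), the quotient in (\ref{two}) is at least
\[
S_u(r)-(1-y)\,r^{4/3+o(1)}-C(1-q)\,r^2.
\]
Take $r=\Delta^{-1/2+\delta}$ with $0<\delta<1/2$. Both error terms tend to zero. The lower bound follows from (\ref{Slower}) on letting $\delta\to0$.

For the upper bound, the quotient increases with $y$. So it is at most $C\log(2/(1-q))$, by (\ref{GS}) and (\ref{Slower}). Since $m\ge d$, it is also at most
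\[
\sum_P n\,y^dw_u\le C\sum_{j\ge0}y^{2^j}\le C\log\frac2{1-y}.
\]
The smaller of these two bounds gives (\ref{two}).

Letting $q\to1$ first, we find for the hexagonal lattice
\begin{equation}\label{cardy}
\sum_{m,n}n\,p_{m,n}x^m\ge\Big(\frac1{8\pi}-o(1)\Big)\log\frac1{x_c-x}\qquad(x\to x_c).
\end{equation}
Cardy \cite{C94} predicted that $\sum_nn\,p_{m,n}x_c^m\sim E_1/m$ for even $m$, with $E_1=1/(4\pi)$. If this amplitude exists, the left-hand side of (\ref{cardy}) is asymptotic to $\frac12E_1\log(1/(x_c-x))$. Thus (\ref{cardy}) gives $E_1\ge1/(4\pi)$.

\section{The three-twelve lattice}

The three-twelve lattice is obtained by replacing each vertex of the hexagonal lattice by a triangle. Let $\widetilde G(x,q)$ be its generating function, with area counted in faces. Perimeters $12$ and $13$ both occur, so $\sigma=1$, and (\ref{conj}) would give the amplitude $1/(6\pi)$. We show instead that
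\begin{equation}\label{three}
\widetilde G(\tilde x_c,1)-\widetilde G(\tilde x_c,q)=3\,[G(x_c,1)-G(x_c,q)]+O(1-q),
\end{equation}
where $G$ refers to the hexagonal lattice.

Apart from the two elementary triangles, every polygon comes from a hexagonal polygon, by passing along one or two sides of each triangle visited. Each hexagonal vertex therefore contributes $x^2+x^3$, and $\tilde x_c^2+\tilde x_c^3=x_c$, as in \cite{JG98}.

By Euler's formula, a hexagonal polygon of perimeter $\ell$ and area $n$ has $2n+1-\ell/2$ interior vertices. The corresponding triangles are all enclosed, together with between $0$ and $\ell$ of the visited ones. The new area $\tilde n$ thus satisfies $|\tilde n-3n|\le\ell/2+1$, and
\[
|q^{\tilde n}-q^{3n}|\le(1-q)(\ell/2+1).
\]
The sum $\sum\ell\,w_\lambda$ is finite by (c). So the left-hand side of (\ref{three}) equals $G(x_c,1)-G(x_c,q^3)+O(1-q)$. Now (\ref{three}) follows from (\ref{GS}) and the first bound in (\ref{dyadic}).

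By (\ref{univ}) and (\ref{lower}), the amplitude on this lattice is at least $1/(4\pi)$, which excludes $1/(6\pi)$. The factor $3$ is the number $\varphi$ of faces in a primitive cell. This suggests that the general amplitude is $\varphi/(12\pi)$. The square, hexagonal and triangular lattices studied in \cite{RJG04} all have $\varphi=2/\sigma$, so they cannot distinguish the two formulae.

\section{Conclusions}

We have proved that the bicritical area generating function has a logarithmic singularity, and that this singularity is the same, up to $O(1-q)$, for the hexagonal lattice and for all the square-lattice models (\ref{weights}) with $\lambda\le u\le2\lambda$. The reason is the exact equality of the area moment $M_L$ on a cylinder. The conjectured amplitude $1/(12\pi)$ is a lower bound for the whole area and an upper bound for its deep part.

What is missing is an estimate for the faces near the perimeter. Suppose that, for a single value of $u$,
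\begin{equation}\label{missing}
\lim_{\varepsilon\to0}\ \limsup_{N\to\infty}\frac{T_u(N)-T_u^\varepsilon(N)}{\log N}=0.
\end{equation}
Then (\ref{univ})--(\ref{upper}) give the first relation in (\ref{conj}), with amplitude $1/(12\pi)$, for every $u$, and (\ref{three}) gives $1/(4\pi)$ on the three-twelve lattice. Condition (\ref{missing}) says that large polygons do not come close to a positive fraction of the faces they enclose. It is expected, since the conjectured scaling limit consists of curves of dimension $4/3$ \cite{LSW04}, but we have not proved it.

\section*{Appendix: Inequalities for the weights}

Let $\lambda\le u\le2\lambda$. From (\ref{weights}) and $2\sin(2\lambda-u)\sin(2\lambda+u)=\cos2u$ we get
\[
\frac E{A^2}=\frac{\cos2u\,\sin(3\lambda+u)}{\sin(3\lambda-u)}
=\frac12+\frac{\sin(5\lambda-3u)}{2\sin(3\lambda-u)}\le1,
\]
because $-\lambda\le5\lambda-3u\le3\lambda-u\le2\lambda$. The substitution $u\mapsto3\lambda-u$ exchanges $(A,E)$ with $(U,F)$. This proves (\ref{ineq1}).

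For (\ref{ineq2}), put $c=\cos(2u-3\lambda)$. Then $\cos\lambda\le c\le1$, with $c=\cos\lambda$ at $u=\lambda$, and
\[
B=\frac{c-\cos3\lambda}{c+\cos\lambda},\qquad
AU=\frac{c-\cos3\lambda}{(c+\cos\lambda)^2}.
\]
The first expression increases with $c$. The derivative of the second has the sign of $\cos\lambda+2\cos3\lambda-c$, which is positive for $c\le1$. Both are therefore smallest at $u=\lambda$.

\end{document}
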